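\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZM}{\mathbb{Z}M}
\newcommand{\ZG}{\mathbb{Z}G}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[Finiteness properties of special monoids]{A short proof that special monoids inherit finiteness properties from their groups of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Special monoid, one-relator monoid, group of units, classifying space, homological finiteness property, cohomological dimension, geometric dimension}

\begin{document}

\begin{abstract}
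Gray and Steinberg proved that a monoid $M=\langle A\mid w_1=1,\ldots,w_k=1\rangle$ is of type $\FP_n$ or $\F_n$ whenever its group of units $G$ is, and that each of the cohomological and geometric dimensions of $M$ lies between the corresponding dimension $d$ of $G$ and $\max\{2,d\}$. We give a short, self-contained proof. Starting with a classifying space for $G$, we induce it to $M$ and attach finitely many orbits of edges and discs. One identity between sets of words shows that the resulting complex is contractible. No structure theory for right units, Sch\"utzenberger graphs or free products is needed. The same identity also proves the two-sided version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The properties $\FP_n$ and $\F_n$, together with cohomological and geometric dimension, measure how small a resolution or a classifying space of a group can be made. For monoids, the homological conditions have long been studied because a finite complete rewriting system forces type $\FP_\infty$; see~\cite{Anick,BrownRewriting}. This led Kobayashi~\cite{Kobayashi} to ask whether every one-relator monoid is of that type. The topological conditions were extended to monoids by Gray and Steinberg~\cite{GS1}.

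A monoid with a finite presentation $M=\langle A\mid w_1=1,\ldots,w_k=1\rangle$ is said to be \emph{special}. Since the work of Adjan~\cite{Adjan} and Makanin~\cite{Makanin} on the word problem, later recast in terms of rewriting by Zhang~\cite{Zhang}, it has been known that such a monoid is largely controlled by its group of units $G$. Gray and Steinberg showed that this extends to finiteness properties~\cite[Theorems~3.16 and~3.20]{GS2}. If $G$ is of type $\FP_n$ or $\F_n$, where $1\leq n\leq\infty$, then $M$ has the same property on the left and on the right. Furthermore,
\[
\cd G\leq \operatorname{left\,cd}M\leq\max\{2,\cd G\},\qquad
\gd G\leq \operatorname{left\,gd}M\leq\max\{2,\gd G\},
\]
and likewise on the right. This settles Kobayashi's question for the monoids $\langle A\mid w=1\rangle$, which serve as base cases for the general solution in~\cite{GS3}. Our purpose is to give a simpler proof of these two theorems.

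The proof in~\cite{GS2} passes from $G$ to $M$ by way of the submonoid $R$ of right units. The step from $G$ to $R$ uses Zhang's theorem that $R$ is the free product of $G$ and a free monoid of finite rank, together with finiteness theorems for free products. For the step from $R$ to $M$, one shows that collapsing the strong components of the Cayley graph leaves a tree, that all one-sided ideals of $M$ are free, and that the collapsed edges form a finitely generated $M$-set. The only other proof we know gives the homological statements as a consequence of the two-sided theorem of~\cite{GS4}, which carries out a harder version of the same programme in $M\times M^{op}$.

Here we pass from $G$ to $M$ directly, and none of these intermediate results is required. Let $N$ be the set of shortlex normal forms, and let $T\subseteq N$ consist of those with no non-empty invertible suffix. We exhibit a finite set $\Delta$ of invertible words for which
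\[
NA=(T\setminus\{\varepsilon\})\sqcup N\Delta .
\]
The left-hand side indexes the edges of the Cayley graph, $T$ indexes the cosets $mG$, and $N\Delta$ indexes a free $M$-set of discs. So the identity pairs each edge with a coset or with a disc, and a contractible complex can be assembled by adding these pairs in order of length. The homological and topological theorems both follow from this one construction. Beyond the definitions, the proof uses only Newman's lemma and textbook facts about CW complexes and resolutions.

Several ingredients have antecedents. Lemma~\ref{l:overlap} is the overlap argument that goes back to Adjan. Lemma~\ref{l:normal} is a variant of Zhang's complete rewriting system~\cite[Proposition~3.2]{Zhang} (see also~\cite{OttoZhang}); allowing all invertible words in the rules makes its proof a few lines long. Lemma~\ref{l:concat} and Proposition~\ref{p:words}(1) are counterparts for $G$ of statements about $R$ in~\cite[Lemma~3.5 and Proposition~3.7]{GS2}. The plan of inducing a classifying space and then attaching edges and discs comes from the proof of~\cite[Theorem~3.20]{GS2}, and pairing cells by means of normal forms is the idea behind Brown's collapsing schemes~\cite{BrownRewriting}. What we add is the choice of $\Delta$ and the displayed identity, which allow $R$ to be bypassed.

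Section~\ref{s:prelim} fixes the definitions. Section~\ref{s:special} contains the whole proof, followed by the application to one-relator monoids. In Section~\ref{s:two} we show that carrying along one more coordinate proves~\cite[Theorem~A]{GS4} and its topological analogue.

\section{Preliminaries}\label{s:prelim}

\subsection{Words and rewriting}
We write $A^*$ for the free monoid on a finite alphabet $A$, $\varepsilon$ for the empty word, and $|u|$ for the length of $u$. The \emph{shortlex order} compares words first by length and then lexicographically, with respect to a fixed order on $A$. It is a well-order compatible with concatenation.

Newman's lemma (see~\cite[Chapter~1]{BookOtto}) will be used in the following form. Suppose that a rewriting system admits no infinite sequence of rewrites, and that any two words obtained from a single word in one step can be rewritten to a common word. Then each element of the monoid it presents is represented by exactly one irreducible word.

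\subsection{Equivariant classifying spaces}
The following definitions are from~\cite{GS1}. A \emph{projective $M$-CW complex} is built, one dimension at a time, by equivariantly attaching \emph{$M$-cells} $Mf\times B^i$, where $f\in M$ is idempotent and $M$ acts on the first factor by left multiplication. It is \emph{free} if always $f=1$. A contractible projective $M$-CW complex is an \emph{equivariant classifying space} for $M$. The least dimension of such a space is $\operatorname{left\,gd}M$. If there is one with finitely many $M$-cells in each dimension $i\leq n$, then $M$ is of \emph{type left-$\F_n$}. For a group $G$ these spaces are the universal covers of $K(G,1)$-complexes, so one recovers the usual notions $\gd G$ and $\F_n$.

If $G$ is a subgroup of the units of $M$ and $E$ is a left $G$-space, then $M\otimes_GE$ denotes the left $M$-space obtained from $M\times E$ by identifying $(mg,x)$ with $(m,gx)$. The image of $(m,x)$ is written $m\otimes x$. This operation turns a cell $G\times B^i$ into a cell $M\times B^i$.

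\subsection{Resolutions}
The projective dimension of the trivial left $\ZM$-module $\Z$ is denoted $\operatorname{left\,cd}M$. If this module has a projective resolution that is finitely generated in each degree $i\leq n$, then $M$ is of \emph{type left-$\FP_n$}. All the right-handed notions are obtained by replacing $M$ with its opposite $M^{op}$. We record a standard fact.

\begin{Lemma}\label{l:cone}
Let $0\to F_1\to F_0\to V\to W\to 0$ be an exact sequence of modules with $F_0,F_1$ free, and let $(Q_i)$ be a projective resolution of $V$. Then $W$ has a projective resolution of the form
\[
\cdots\to Q_4\to Q_3\to Q_2\oplus F_1\to Q_1\oplus F_0\to Q_0\to W\to 0.
\]
\end{Lemma}
\begin{proof}
The complex $F_1\to F_0$ resolves $K=\ker(V\to W)$. Lift the inclusion $K\to V$ to a chain map $F\to Q$. By the long exact homology sequence, its mapping cone resolves $V/K\cong W$.
\end{proof}

\section{Special monoids and one-relator monoids}\label{s:special}

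From now on $M=\langle A\mid w_1=1,\ldots,w_k=1\rangle$, where $A$ is finite and the relators $w_i$ are non-empty, and $G$ is the group of units of $M$. A word $u$ represents the element $[u]\in M$, and $u$ is \emph{invertible} if $[u]\in G$. If two of the words $x$, $y$, $xy$ are invertible, then so is the third.

Let $\ov u$ be the shortlex least word representing $[u]$. We call $u$ \emph{normal} if $u=\ov u$, and write $N$ for the set of normal words. Thus $N$ maps bijectively onto $M$, every factor of a normal word is normal, and $|\ov u|\leq|u|$ for all $u$.

\begin{Lemma}\label{l:overlap}
If $xy$ and $yz$ are invertible, then so are $x$, $y$ and $z$.
\end{Lemma}
\begin{proof}
The element $[y]$ has both a left and a right inverse. Hence $y$ is invertible, and therefore so are $x$ and $z$.
\end{proof}

\begin{Lemma}\label{l:normal}
A word is normal provided that all of its invertible factors are normal.
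\end{Lemma}
\begin{proof}
Consider the rules $x\to\ov x$, where $x$ is invertible and not normal. They hold in $M$ and include the rules $w_i\to\varepsilon$, so they present $M$. Rewriting terminates, since it decreases words in the shortlex order.

Suppose that two rules apply to the same word. If the factors they replace are disjoint, then the two steps commute. Otherwise the union $z$ of these factors is invertible: this is clear if one contains the other, and follows from Lemma~\ref{l:overlap} if not. Each of the two steps turns $z$ into an invertible word representing $[z]$, and such a word either equals $\ov z$ or rewrites to $\ov z$ in one step.

By Newman's lemma, each element of $M$ has just one irreducible representative. Normal words are irreducible, so every irreducible word is normal.
\end{proof}

\begin{Lemma}\label{l:concat}
Let $u,p\in N$, where $p$ is a prefix of an invertible word. If $up\notin N$, then $u$ has a non-empty invertible suffix and $p$ has a non-empty invertible prefix.
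\end{Lemma}
\begin{proof}
By Lemma~\ref{l:normal}, some invertible factor of $up$ is not normal. It lies in neither $u$ nor $p$, so it is $xy$ for a non-empty suffix $x$ of $u$ and a non-empty prefix $y$ of $p$. Some word $yz$ is invertible, so $x$ and $y$ are invertible by Lemma~\ref{l:overlap}.
\end{proof}

We now define two sets of words.
\begin{itemize}
\item $T$ consists of the normal words with no non-empty invertible suffix.
\item $\Delta$ consists of the non-empty invertible words whose non-empty proper prefixes are all normal and non-invertible.
\end{itemize}
For instance, in the bicyclic monoid $\langle a,b\mid ab=1\rangle$ we have $T=N=b^*a^*$ and $\Delta=\{ab\}$. It is the normality of prefixes that excludes the words $a^nb^n$ with $n\geq2$. In general, Lemma~\ref{l:concat} gives
\begin{equation}\label{e:prefix}
up\in N\quad\text{whenever $u\in N$ and $p$ is a proper prefix of a word in $\Delta$.}
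\end{equation}

\begin{Prop}\label{p:words}
The following hold.
\begin{enumerate}
\item Each $m\in M$ is uniquely of the form $[t]g$ with $t\in T$ and $g\in G$. The word $t$ is a prefix of the normal word for $m$.
\item $NA=(T\setminus\{\varepsilon\})\sqcup N\Delta$, and each word of $N\Delta$ factors in only one way as $u\delta$ with $u\in N$ and $\delta\in\Delta$.
\item $\Delta$ is finite.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Deleting the longest invertible suffix from the normal word for $m$ leaves a word in $T$, which proves existence. Conversely, suppose that $m=[t]g$, and let $x$ be the normal word for $g$. By Lemma~\ref{l:concat}, $tx$ is the normal word for $m$. Its longest invertible suffix is $x$, since a longer one $sx$ would yield a non-empty invertible suffix $s$ of $t$. So $m$ determines $t$ and $x$.

(2) The two sets on the right are disjoint by the definition of $T$. The first lies in $NA$ because prefixes of normal words are normal, and the second does so by~\eqref{e:prefix}.

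Now let $v\in N$ and $a\in A$. If $va$ has no non-empty invertible suffix, then its invertible factors all lie in $v$, and so $va\in T$ by Lemma~\ref{l:normal}. Otherwise write $va=u\delta$, where $\delta$ is the shortest non-empty invertible suffix. Then $u$ and the proper prefixes of $\delta$ are normal, being factors of $v$. An invertible word has a non-empty proper invertible prefix if and only if it has a non-empty proper invertible suffix. Hence $\delta$ belongs to $\Delta$, and no other suffix of $va$ does.

(3) Let $pa\in\Delta$ with $a\in A$, and choose a word $q$ with $[paq]=1$. Transform $paq$ into $\varepsilon$ by inserting and deleting relators, and follow the displayed occurrence of $a$. Until that letter is deleted, every step takes place wholly to its left or wholly to its right, so the word to its left continues to represent $[p]$. Just before it is deleted, the word to its left has the form $xy$, where $ya$ is a prefix of a relator $w_i$.

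Since $[xya]=[pa]$, the word $xya$ is invertible, and so $x$ is invertible by Lemma~\ref{l:overlap}. Let $u$ be the normal word for $[x]^{-1}$. Then $[up]=[y]$, and $up$ is normal by~\eqref{e:prefix}. Therefore $|p|\leq|up|\leq|y|$, and so $|pa|\leq|w_i|$.
\end{proof}

We turn to the construction. Let $E$ be either an equivariant classifying space for $G$ or a single point. Fix a vertex $e$ of $E$ and, for each $\delta\in\Delta$, an edge path $\gamma_\delta$ in $E$ from $[\delta]e$ to $e$, possibly constant. By Proposition~\ref{p:words}(1), the space $M\otimes_GE$ is the disjoint union of the copies $[t]\otimes E$ of $E$, for $t\in T$. We call these \emph{blocks}. Form a CW complex $X(E)$ by attaching the following cells to $M\otimes_GE$.
\begin{itemize}
\item For each $(m,a)\in M\times A$, attach an \emph{arc} labelled $a$ from $m\otimes e$ to $m[a]\otimes e$.
\item For each $(m,\delta)\in M\times\Delta$, attach a \emph{disc}. Its boundary follows the arcs spelling $\delta$ from $m\otimes e$ to $m[\delta]\otimes e=m\otimes[\delta]e$, and then returns along $m\otimes\gamma_\delta$.
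\end{itemize}
The attaching maps are equivariant, so we have added $|A|$ free $M$-cells of dimension $1$ and $|\Delta|$ free $M$-cells of dimension $2$.

\begin{Prop}\label{p:contractible}
The complex $X(E)$ is contractible.
\end{Prop}
\begin{proof}
For $t\in T$ and $u,v\in N$, give the block $[t]\otimes E$ the \emph{name} $t$, the arc $([v],a)$ the name $va$, and the disc $([u],\delta)$ the name $u\delta$. For an arbitrary word $x$, the name of the block $[x]\otimes E$ is a prefix of $\ov x$, and so has length at most $|x|$. Similarly, the name of the arc $([x],a)$ has length at most $|x|+1$. It follows that the blocks, arcs and discs whose names have length at most $n$ form a subcomplex $Y_n$. We have $Y_0=1\otimes E$.

Let $n\geq1$. By Proposition~\ref{p:words}(2), the names of length $n$ are the words $va\in NA$ of that length. Each of them belongs to one arc and to exactly one other piece, which is a block or a disc.

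Suppose first that $va\in T$. The arc named $va$ starts in $Y_{n-1}$ and ends in the block named $va$, which is contractible and disjoint from $Y_{n-1}$. The union of the arc and the block therefore deformation retracts onto the initial vertex of the arc.

Suppose instead that $va=u\delta$ with $u\in N$ and $\delta\in\Delta$. The arc named $va$ is the last one on the path spelling $\delta$ from $[u]\otimes e$. The earlier arcs of this path have shorter names, and so does the block $[u]\otimes E$, which contains $[u]\otimes\gamma_\delta$. Thus the boundary of the disc named $va$ traverses the arc named $va$ once, and the rest of it lies in $Y_{n-1}$. The arc and the disc can be removed by an elementary collapse.

Different pairs meet only inside $Y_{n-1}$, so these deformations combine to a deformation retraction of $Y_n$ onto $Y_{n-1}$. Every compact subset of $X(E)$ lies in some $Y_n$. Hence the inclusion $Y_0\to X(E)$ is a weak homotopy equivalence, and $X(E)$ is contractible by Whitehead's theorem.
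\end{proof}

Both theorems of Gray and Steinberg follow. Note first that $M^{op}$ is special, being presented by the reversed relators, and that its group of units is isomorphic to $G$. So it is enough to prove the left-handed statements. Moreover, Proposition~\ref{p:words}(1), applied to $M$ and to $M^{op}$, shows that $G$ acts freely on $M$ both on the right and on the left.

\begin{Thm}\label{t:hom}
Let $G$ be the group of units of a finitely presented special monoid $M$, and let $1\leq n\leq\infty$.
\begin{enumerate}
\item $M$ is of type left- and right-$\FP_n$ whenever $G$ is of type $\FP_n$.
\item The left and right cohomological dimensions of $M$ are at least $\cd G$ and at most $\max\{2,\cd G\}$.
\end{enumerate}
\end{Thm}
\begin{proof}
Take $E$ to be a point. By Proposition~\ref{p:contractible}, the augmented cellular chain complex of $X(E)$ is an exact sequence of left $\ZM$-modules
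\begin{equation}\label{e:exact}
0\longrightarrow(\ZM)^{|\Delta|}\longrightarrow(\ZM)^{|A|}\longrightarrow\ZM\otimes_{\ZG}\Z\longrightarrow\Z\longrightarrow0.
\end{equation}
Let $(P_i)$ be a projective resolution of $\Z$ over $\ZG$. Since $\ZM$ is free as a right $\ZG$-module, $(\ZM\otimes_{\ZG}P_i)$ is a projective resolution of $\ZM\otimes_{\ZG}\Z$. By Lemma~\ref{l:cone}, adding free summands of finite rank in degrees $1$ and $2$ gives the terms of a projective resolution of $\Z$ over $\ZM$. This proves (1) and the upper bound in (2).

Since $\ZM$ is also free as a left $\ZG$-module, a projective resolution of $\Z$ over $\ZM$ restricts to one over $\ZG$. This proves the lower bound.
\end{proof}

\begin{Thm}\label{t:top}
Let $G$ be the group of units of a finitely presented special monoid $M$, and let $1\leq n\leq\infty$.
\begin{enumerate}
\item $M$ is of type left- and right-$\F_n$ whenever $G$ is of type $\F_n$.
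\item The left and right geometric dimensions of $M$ are at least $\gd G$ and at most $\max\{2,\gd G\}$.
\end{enumerate}
\end{Thm}
\begin{proof}
Take $E$ to be an equivariant classifying space for $G$. Then $X(E)$ is a contractible free $M$-CW complex. It has one $M$-cell for each $G$-cell of $E$, of the same dimension, and finitely many further $M$-cells of dimensions $1$ and $2$. This proves (1) and the upper bound in (2).

The group $G$ acts freely on the left of $M$, and hence on each subset $Mf$. So any equivariant classifying space for $M$ is a contractible free $G$-CW complex, which proves the lower bound.
\end{proof}

The one-relator case is deduced as in~\cite{GS2}, from two classical results. Let $M=\langle A\mid w=1\rangle$, and cut $w=p_1\cdots p_l$ after each of its non-empty proper invertible prefixes. Adjan~\cite{Adjan} showed that $G$ has a group presentation with a generator $x_p$ for each distinct word $p$ among the $p_i$, and with the single relator $r=x_{p_1}\cdots x_{p_l}$; see~\cite[Theorem~1.1]{GrayRuskuc} for this formulation. By Lyndon's theorem~\cite{Lyndon,DyerVasquez}, a finitely generated one-relator group with non-trivial relator is of type $\F_\infty$. Its geometric dimension is at most $2$ if the relator is not a proper power, and its cohomological dimension is infinite otherwise.

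\begin{Cor}
For every non-empty word $w$, the monoid $\langle A\mid w=1\rangle$ is of type $\F_\infty$ and $\FP_\infty$ on both sides. Its left and right cohomological and geometric dimensions are all infinite if $w$ is a proper power, and all at most $2$ otherwise.
\end{Cor}
\begin{proof}
By Theorems~\ref{t:hom} and~\ref{t:top}, it remains to check that $r$ is a proper power exactly when $w$ is. If $w=v^j$, then $v$ is invertible, being a prefix and a suffix of $w$. Each copy of $v$ is then cut in the same way, and $r$ is a $j$th power. Conversely, if the positive word $r$ is a $j$th power in the free group, with $j\geq2$, then it is the $j$th power of a positive word. Substituting $p$ for $x_p$ shows that $w$ is a $j$th power.
\end{proof}

\section{The two-sided setting}\label{s:two}

Put $S=M\times M^{op}$, acting on $M$ by $(m,m')x=mxm'$. A \emph{bi-equivariant classifying space} for $M$ is a projective $S$-CW complex whose components are contractible and form an $S$-set isomorphic to $M$; see~\cite{GS1}. Type bi-$\F_n$ and two-sided geometric dimension are defined from these spaces as in Section~\ref{s:prelim}. Type bi-$\FP_n$ and Hochschild cohomological dimension are defined likewise from projective resolutions of the $\Z S$-module $\ZM$.

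The two-sided case was left open in~\cite{GS2}. Part (1) below is~\cite[Theorem~A]{GS4}. We need no facts about words beyond Proposition~\ref{p:words}.

\begin{Thm}
Let $G$ be the group of units of a finitely presented special monoid $M$, and let $1\leq n\leq\infty$.
\begin{enumerate}
\item $M$ is of type bi-$\FP_n$ whenever $G$ is of type $\FP_n$. The Hochschild cohomological dimension of $M$ lies between $\cd G$ and $\max\{2,\cd G\}$.
\item $M$ is of type bi-$\F_n$ whenever $G$ is of type $\F_n$. The two-sided geometric dimension of $M$ lies between $\gd G$ and $\max\{2,\gd G\}$.
\end{enumerate}
\end{Thm}
\begin{proof}
Embed $G$ in $S$ by $g\mapsto(g,g^{-1})$. It acts freely on both sides of $S$. The right action is $(m,m')g=(mg,g^{-1}m')$, and by Proposition~\ref{p:words}(1) the pairs $([t],m')$ with $t\in T$ and $m'\in M$ form a transversal for it.

With $E$ as before, form $X'(E)$ from $S\otimes_GE$ as follows. For $m,m'\in M$ and $a\in A$, attach an arc $(m,a,m')$ from $(m,[a]m')\otimes e$ to $(m[a],m')\otimes e$. For $\delta\in\Delta$, the arcs $(m[x],a,[y]m')$ with $\delta=xay$ form a path from $(m,[\delta]m')\otimes e$ to
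\[
(m[\delta],m')\otimes e=(m,[\delta]m')\otimes[\delta]e.
\]
Close this path with $(m,[\delta]m')\otimes\gamma_\delta$ and attach a disc $(m,\delta,m')$ along it. In all we have added $|A|+|\Delta|$ free $S$-cells. Multiplying the coordinates of each block, arc and disc defines a continuous $S$-equivariant map $\mu$ from $X'(E)$ to the discrete space $M$.

For $t\in T$ and $u,v\in N$, give the block $([t],m')\otimes E$, the arc $([v],a,m')$ and the disc $([u],\delta,m')$ the names $(t,m')$, $(va,m')$ and $(u\delta,m')$, respectively. Filter $X'(E)$ by the length of the first entry of the name. By Proposition~\ref{p:words}(2), each arc shares its name with exactly one block or disc. In the first case it runs from an earlier stage of the filtration to that block. In the second it is the last arc on the boundary of that disc, and the rest of the boundary lies in an earlier stage. Every block and disc outside the initial stage occurs in one of these pairs.

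The deformations in the proof of Proposition~\ref{p:contractible} therefore show that the inclusion of $\coprod_{m'\in M}(1,m')\otimes E$ in $X'(E)$ is a homotopy equivalence. Hence the components of $X'(E)$ are contractible, and $\mu$ identifies the set of components with $M$.

If $E$ is an equivariant classifying space for $G$, then $X'(E)$ is thus a bi-equivariant classifying space for $M$. If $E$ is a point, we obtain an exact sequence
\[
0\longrightarrow(\Z S)^{|\Delta|}\longrightarrow(\Z S)^{|A|}\longrightarrow\Z S\otimes_{\ZG}\Z\longrightarrow\ZM\longrightarrow0.
\]
The finiteness properties and the upper bounds now follow as in Theorems~\ref{t:hom} and~\ref{t:top}.

For the lower bounds, restrict to $G$, which acts on $M$ by conjugation and so fixes $1$. A projective resolution of $\ZM$ over $\Z S$ remains projective over $\ZG$, and the trivial module $\Z\cdot1$ is a direct summand of the $\ZG$-module $\ZM$. The resolution therefore has length at least $\cd G$. Finally, in any bi-equivariant classifying space the component corresponding to $1$ is a contractible free $G$-CW complex, and so has dimension at least $\gd G$.
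\end{proof}

\end{document}
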